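\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\cD}{{\cal D}}
\newcommand{\CQ}{{\cal Q}}
\newcommand{\CK}{{\cal K}}
\newcommand{\CE}{{\cal E}}
\newcommand{\fJ}{{\mathfrak J}}
\newcommand{\fY}{{\mathfrak Y}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bg}{{\bf g}}
\newcommand{\one}{{\bf 1}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\inI}{{\rm I}}
\newcommand{\inII}{{\rm II}}
\newcommand{\inIII}{{\rm III}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\inc}{inc}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Lagrangian backreaction in relativistic cosmology:\\ a generic evolution model containing all growing--mode Szekeres solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The averaged Relativistic Zel'dovich Approximation (RZA) models the kinematical backreaction of irrotational dust. It is correct to second order in the initial amplitude, and it misses the curved Lema\^{\i}tre--Tolman--Bondi (LTB) solutions. We construct a model for arbitrary scalar growing--mode data with three properties. (i) It is exact on every domain of every growing--mode Szekeres solution, of either class and of any curvature, including the LTB and plane--symmetric ones. (ii) It gives the backreaction of full general relativity to third order on every domain and at all wavelengths. With one added term it reaches fourth order on a periodic box. (iii) Its global backreaction vanishes in the Newtonian limit, at finite density contrast. The deformation is obtained by evaluating the Friedmann scale factor on the initial curvature tensor and solving two linear field equations. We also prove that a nonlocal step is unavoidable. Every smooth pointwise model with property (i) violates (iii) by a universal leading term. For Gaussian data with linear variance $\sigma^2$ on an Einstein--de Sitter background, this term is $\Omega_\CQ=\frac{92}{1323}\sigma^4$.
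\end{abstract}
\maketitle

\section{Introduction}

Buchert, Nayet and Wiegand \cite{BNW} (below [BNW]) closed the averaged Einstein equations for irrotational dust with a model for the spatial coframes in the metric
\begin{equation}
{}^{(4)}\bg=-\rmd t^2+\bg\;,\qquad \bg=G_{ab}\,\boldsymbol\eta^a\otimes\boldsymbol\eta^b\;.
\end{equation}
They inserted the first--order deformation, the RZA \cite{kasai,rza1}, into the exact backreaction functional. The result depends on three averaged initial invariants and has the correct Newtonian form. Among the LTB and Szekeres averages it was shown to reproduce flat ones. [BNW] raised the question of a model that contains the plane, LTB and Szekeres cases with arbitrary curvature, and doubted that first--order deformations could provide one.

Later work has supplied parts of an answer. The Szekeres class II solutions lie within the RZA \cite{rza6}. The generalized RZA (GRZA) of Ref.~\cite{grza} contains both Szekeres classes, decaying modes included, but for generic data it is a first--order scheme about a local reference model. Silent universe models \cite{bmp,simsilun} evolve each world line separately, and can produce large global effects. Schemes of that kind are not protected by the Newtonian theorem that backreaction vanishes on a periodic box \cite{buchertehlers,kaiser,buchertnewton}. Truncated perturbation series \cite{mmb,tomita,villa,li,alles} and gradient expansions \cite{salopek,enqvist} gain accuracy order by order, but do not contain the curved LTB solutions.

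We are guided by three requirements:
\begin{itemize}
\item {\em Exactness.} The model should reproduce all growing--mode LTB and Szekeres solutions on every domain.
\item {\em Accuracy.} For generic data it should improve on the order of the RZA, inside as well as outside the horizon.
\item {\em Newtonian consistency.} For structures much smaller than the horizon, its backreaction should be a surface term even when density contrasts are large. Otherwise a global effect found with the model may be an artifact.
\end{itemize}
We know of no earlier model that meets all three. We construct one here, and show that pointwise models cannot meet the first and third together.

Some ingredients are borrowed. Expanding about the metric at the big bang is the starting point of the gradient expansion \cite{salopek,rampf}. The description of Szekeres solutions as linear modes on local Friedmann models is due to Goode and Wainwright \cite{gw}, and underlies the GRZA. Building spherical collapse into a Lagrangian approximation is an established Newtonian idea \cite{protogeros,cza,neyrinck}. The facts on Codazzi tensors that we use are classical \cite{hicks,besse}.

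Section~\ref{sec:av} fixes the averaged equations and the initial data, and Sect.~\ref{sec:model} defines the model. Its Newtonian limit and its accuracy are established in Sect.~\ref{sec:checks}, and its exact subcases in Sect.~\ref{sec:exact}. Section~\ref{sec:nogo} contains the impossibility results, and Sect.~\ref{sec:end} a discussion. The proofs are collected in the Appendix.

\section{Averaged Dust Model in General Relativity}
\label{sec:av}

\subsection{Growing--mode initial data}

Newton's constant and the speed of light are set to one, and $\Lambda\ge0$. Fix $m>0$ and let $A(t,k)$ be the Friedmann scale factor with curvature constant $k$:
\begin{equation}
\dot A^2=\frac{2m}{A}-k+\frac{\Lambda}{3}A^2\;,\qquad A(0,k)=0\;.
\label{fried}
\end{equation}
The background is $a(t):=A(t,0)$, with $H=\dot a/a$. A prime denotes the derivative with respect to its conformal time $\tau$. With $\alpha:=A/a$, the pressure equation $2A\ddot A+\dot A^2+k=\Lambda A^2$ becomes
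\begin{equation}
2\alpha\,\sD\alpha+\alpha'^2+k=0\;,\qquad \sD:=\partial_\tau^2+2\frac{a'}{a}\partial_\tau=a^2(\partial_t^2+3H\partial_t)\;.
\label{alpha}
\end{equation}
Integrating (\ref{fried}) shows that $\alpha$ is analytic in $kt^{2/3}$ and $\Lambda t^2$ near $t=0$. It is therefore analytic in $k$ and $\tau^2$. Its expansion is
\begin{equation}
\alpha=1-\xi k+\xi_2k^2+\dots\;,\qquad \sD\xi=\tfrac12\;,\qquad 2\sD\xi_2+2\xi\,\sD\xi+\xi'^2=0\;.
\label{xi}
\end{equation}
Here $\xi=O(\tau^2)$ is the linear growth function, and $\alpha-1+\xi k=O(\tau^4)$. On the Einstein--de Sitter (EdS) background, $\xi\propto a$ and
\begin{equation}
\alpha=1-x-\tfrac37x^2-\tfrac{23}{63}x^3-\dots\;,\qquad x=\xi k\;.
\label{eds}
\end{equation}

A {\em growing--mode solution} is one for which $\bg/a^2$ tends, as $t\to0$, to a smooth Riemannian metric $\bG$ on the space $\Sigma$. We call $\bG$ the {\em seed}. Scalar adiabatic data correspond to conformally flat seeds, locally $\bG=e^{2\zeta}\boldsymbol\delta$. We assume this form throughout, with arbitrary smooth $\zeta$.

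Unless stated otherwise, tensors are written as matrices in an orthonormal frame of $\bG$. We define
\begin{equation}
\CK:=2\,{\rm Ric}(\bG)-\tfrac12R(\bG)\,\one\;,\qquad (\curl X)_{ij}:=\epsilon_{ikl}\nabla_kX_{lj}\;.
\end{equation}
The tensor $\CK$ is twice the Schouten tensor. If $k_1,k_2,k_3$ are its eigenvalues, the principal sectional curvatures are $(k_j+k_l)/2$. A seed of constant curvature $k$ thus has $\CK=k\one$. To first order in $\zeta$, $\CK=-2\,\partial\partial\zeta$. Conformal flatness is equivalent to the Codazzi equation
\begin{equation}
\curl\CK=0\;.
\label{cotton}
\end{equation}

\subsection{Equations for the averaged quantities}

Let $\cD$ be a compact comoving domain, and $a_\cD^3$ its volume divided by its seed volume. We write $\av{\cdot}_\cD$ for the average over $\cD$ with respect to $\bg$, and $\av{\cdot}$ for the one with respect to $\bG$. With $\Theta^i_{\;j}$ the expansion tensor, $\Theta$ its trace and ${\cal R}$ the scalar curvature of $\bg$, the averaged equations \cite{buchert2000} are
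\begin{gather}
3\frac{\ddot a_\cD}{a_\cD}+\frac{3m}{a_\cD^3}-\Lambda=\CQ_\cD\;,\qquad
6\frac{\dot a_\cD^2}{a_\cD^2}-\frac{12m}{a_\cD^3}-2\Lambda+\av{\cal R}_\cD=-\CQ_\cD\;,
\label{buchert}\\
\CQ_\cD:=2\av{\inII(\Theta^i_{\;j})}_\cD-\tfrac23\av{\Theta}_\cD^2\;.
\label{Qdef}
\end{gather}
The symbols $\inI,\inII,\inIII$ denote principal scalar invariants. Without an argument they refer to $\CK$. As in [BNW], a model for $\CQ_\cD$ determines $a_\cD$ through the first equation and $\av{\cal R}_\cD$ through the second. The integrability condition then holds by construction.

\section{Quantifying Backreaction}
\label{sec:model}

\subsection{The backreaction functional}

For symmetric matrices we use the products
\begin{equation}
X\!:\!Y=\tr XY\;,\qquad (X\times Y)_{ij}=\tfrac12\epsilon_{iab}\epsilon_{jcd}X_{ac}Y_{bd}\;.
\end{equation}
Thus $X\times X$ is the cofactor matrix of $X$, and $\one\times X=\frac12(\one\tr X-X)$.

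We write the metric as $\bg=a^2\,\bG(S\,\cdot\,,S\,\cdot)$, with a symmetric deformation $S$, and set $\fJ=\det S$. The coframe functional of [BNW] is then
\begin{equation}
\CQ_\cD[S]=2\,\frac{\langle(\dot S\times\dot S)\!:\!S\rangle}{\av{\fJ}}-\frac23\left(\frac{\langle\dot\fJ\rangle}{\av{\fJ}}\right)^2\;.
\label{Q}
\end{equation}
It equals (\ref{Qdef}) when $\dot SS^{-1}$ is symmetric. In general the two differ by a term quadratic in the antisymmetric part of $\dot SS^{-1}$.

With the initial time moved to the big bang, the RZA is $S=\one-\xi\CK$. It gives
\begin{equation}
{}^{\rm RZA}\CQ_\cD=\frac{\dot\xi^2(\gamma_1+\xi\gamma_2+\xi^2\gamma_3)}{\left(1-\xi\av{\inI}+\xi^2\av{\inII}-\xi^3\av{\inIII}\right)^2}\;,
\label{QRZA}
\end{equation}
where $\gamma_1=2\av{\inII}-\frac23\av{\inI}^2$, $\gamma_2=\frac23\av{\inI}\av{\inII}-6\av{\inIII}$ and $\gamma_3=2\av{\inI}\av{\inIII}-\frac23\av{\inII}^2$.

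\subsection{Modeling the local deformation}

We need a rule for evaluating a smooth function $f(k)$ on the tensor $\CK$. Define the linear map
\begin{equation}
\sT X:=\one\tr(\CK\times X)-2\,\CK\times X\;,\qquad\text{that is,}\qquad \one\times\sT X=\CK\times X\;.
\end{equation}
Then $\sT\one=\CK$, and
\begin{equation}
N:=\sT\CK=\inII\,\one-2C\;,\qquad C:=\CK\times\CK\;.
\end{equation}
Let $r_0+r_1k+r_2k^2$ be the polynomial that interpolates $f$ at $k_1,k_2,k_3$, with derivatives matched at repeated eigenvalues. We set
\begin{equation}
f[\CK]:=r_0\one+r_1\CK+r_2N\;.
\label{calc}
\end{equation}
The coefficients are smooth symmetric functions of the eigenvalues, so $f[\CK]$ is a smooth function of $\CK$ \cite{glaeser}.

For $\{i,j,l\}=\{1,2,3\}$, the $i$th eigenvalue of $N$ is $(k_j+k_l)k_i-k_jk_l$. The $i$th eigenvalue of $f[\CK]$ is therefore the value at $k_i$ of the chord of $f$ through $k_j$ and $k_l$. In particular,
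\begin{equation}
\CK={\rm diag}(k+\beta,k,k)\quad\Longrightarrow\quad f[\CK]={\rm diag}(f+\beta\,\partial_kf,\;f,\;f)\;,
\label{deg}
\end{equation}
with $f$ and $\partial_kf$ taken at the double eigenvalue $k$. For such $\CK$, direct multiplication gives
\begin{equation}
f[\CK]\times h[\CK]=\one\times(fh)[\CK]\;,\qquad \sT f[\CK]=(kf)[\CK]\;,\qquad
(f_1[\CK]\times f_2[\CK])\!:\!f_3[\CK]=3(f_1f_2f_3)^\sharp\;,
\label{prod}
\end{equation}
where $f^\sharp:=f+\frac13\beta\,\partial_kf$.

The function to be evaluated is
\begin{equation}
b(t,k):=\frac{\alpha(t,k)-1}{k}=-\xi+\xi_2k+O(k^2)\;.
\end{equation}
Friedmann models with large $k$ recollapse early, so a cutoff is needed. Fix a final time $T$ and any $k_*>0$ whose Friedmann model has not reached its crunch by $T$. We multiply the $O(k^2)$ term by a smooth function of $k$. This function equals one for $k\le k_*$, and vanishes from a slightly larger value on, whose model also outlives $T$.

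\subsection{The nonlocal corrections}

Take $\Sigma$ compact. If it has a boundary, the corrections below are required to vanish there. Let $LX$ be the tracefree symmetric part of $\curl\curl X$. For tracefree symmetric $Z$ vanishing on the boundary,
\begin{equation}
\int Z\!:\!LX=\int(\curl Z)_{ij}(\curl X)_{ij}\;.
\end{equation}
On tracefree tensors $L$ is self--adjoint and nonnegative. It is also elliptic: for a wave vector $p$, its symbol has the eigenvalues $|p|^2$, $|p|^2/2$ and $|p|^2/3$ on tensor, vector and scalar modes. It annihilates every curl--free tensor, in particular $\one$ and $\CK$.

Fix a comoving length $\ell$, for instance the present Hubble radius. The model is defined by
\begin{subequations}
\label{model}
\begin{gather}
B:=b[\CK]-(L+\ell^{-2})^{-1}L\,b[\CK]\;,\label{step1}\\
F:=\one+\sT B\;,\label{step2}\\
\sD\chi+L(F+\chi)=0\;,\qquad \tr\chi=0\;,\qquad \chi=\chi'=0\ \text{ at }\tau=0\;,\label{step3}\\
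S:=F+\chi\;,\qquad \CQ_\cD:=\CQ_\cD[S]\;.
\end{gather}
\end{subequations}
Equation (\ref{step1}) removes the curl of $b[\CK]$ on scales below $\ell$. Equation (\ref{step2}) is the tensor version of $\alpha=1+kb$. Equation (\ref{step3}) is a wave equation driven by the curl of $F$. Both field equations are linear, and their spatial operator is fixed by the seed. They are solved by expanding in eigenfunctions of $L$.

The results below hold for every choice of $\ell$ and of the cutoff.

\section{Consistency checks}
\label{sec:checks}

\subsection{Newtonian limit}

We shrink the structures relative to the horizon while keeping their density contrast fixed. Let
\begin{equation}
\Sigma=\mathbb R^3/\mathbb Z^3\;,\qquad \bG=\lambda\,e^{\lambda\phi(X)}\boldsymbol\delta\;,\qquad\lambda\to0\;,
\label{newt}
\end{equation}
with $\phi$ smooth and of any size. The box has comoving length $\lambda^{1/2}$, and $\CK=-\partial\partial\phi+O(\lambda)$.

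\begin{proposition}
\label{p:newton}
In the limit (\ref{newt}) there is a periodic function $\psi(t,X)$ such that
\begin{equation}
S=\one+\partial\partial\psi+O(\lambda)\;.
\end{equation}
The estimate holds for $S$ and $\dot S$, with any number of $X$--derivatives, uniformly on compact subsets of $0<t\le T$. Consequently the averages in (\ref{Q}) are fixed by surface terms, up to $O(\lambda)$. On the whole box,
\begin{equation}
\av{\fJ}=1+O(\lambda)\;,\qquad \CQ_\Sigma=O(\lambda)\;.
\end{equation}
\end{proposition}
{\em Proof.} Appendix~\ref{a:newton}.

\medskip
The model thus obeys the theorem of Ref.~\cite{buchertehlers} without any expansion in the density contrast. In this limit each of the two field equations reduces to a Poisson equation.

\subsection{Accuracy for generic data}

Now let $\bG=e^{2\zeta}\boldsymbol\delta$ on a torus of fixed, arbitrary size, with $\zeta$ proportional to an amplitude $\varepsilon$. Orders are meant in the usual sense of perturbation theory: we compare Taylor coefficients in $\varepsilon$ with those of the growing--mode solution of Einstein's equations that has the same seed. No expansion in gradients or in $1/c$ is made.

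\begin{proposition}
\label{p:third}
The metric of the model agrees with the exact one through order $\varepsilon^2$. On every domain, its backreaction agrees with the exact one through order $\varepsilon^3$, and
\begin{equation}
\CQ_\cD={}^{\rm RZA}\CQ_\cD+2\dot\xi\dot\xi_2\,\gamma_2+2\dot\xi\av{\CK\!:\!\dot\chi}+O(\varepsilon^4)\;.
\label{third}
\end{equation}
\end{proposition}
{\em Proof.} Appendix~\ref{a:third}.

\medskip
The two extra terms are of third order, so the RZA is in general correct only to second order. On the EdS background $\dot\xi_2=-\frac67\xi\dot\xi$. The first extra term then changes $\xi\gamma_2$ in (\ref{QRZA}) into $-\frac57\xi\gamma_2$. The last term describes the tensor mode induced at second order, which is known from perturbation theory \cite{mmb,tomita,villa}.

\subsection{The global backreaction}

On the whole torus $\CQ_\Sigma$ starts at third order in $\zeta$, because the quadratic part of $\inII$ and the linear part of $\inI$ are divergences. For Gaussian data its expectation value therefore starts at fourth order. That order can be reached as well. Let
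\begin{equation}
{\cal M}_j:=\Theta^i_{\;j\|i}-\Theta_{|j}
\end{equation}
be the residual of the momentum constraint for the model metric. Single and double bars denote partial and $\bg$--covariant derivatives. While $S$ is positive definite, set
\begin{equation}
\widetilde\CQ_\Sigma:=\CQ_\Sigma[S]-4a^2\dot\xi\av{g^{ij}\zeta_{|i}\,{\cal M}_j}_\Sigma\;.
\label{Qtilde}
\end{equation}

\begin{proposition}
\label{p:fourth}
$\widetilde\CQ_\Sigma$ agrees with the exact global backreaction through order $\varepsilon^4$. It is $O(\lambda)$ in the limit (\ref{newt}), and it equals $\CQ_\Sigma[S]$ whenever the model is an exact solution.
\end{proposition}
{\em Proof.} Appendix~\ref{a:fourth}.

\section{Exact Subcases}
\label{sec:exact}

Both classes of Szekeres solutions with positive mass function $\mu(z)$ can be written, for any $\Lambda$, in the form \cite{gw,rza6}
\begin{gather}
\bg={\cal S}^2\left[({\cal A}-\beta_+f_+-\beta_-f_-)^2\,{\cal W}^2\rmd z^2+e^{2\nu}(\rmd x^2+\rmd y^2)\right]\;,\nonumber\\
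\dot{\cal S}^2=-k_0+\frac{2\mu}{\cal S}+\frac\Lambda3{\cal S}^2\;,\qquad
\ddot f_\pm+2\frac{\dot{\cal S}}{\cal S}\dot f_\pm=\frac{3\mu}{{\cal S}^3}f_\pm\;.
\label{gw}
\end{gather}
Here $k_0\in\{0,\pm1\}$, the functions ${\cal A},{\cal W},\nu,\beta_\pm$ do not depend on time, and $f_+$ is the solution that vanishes at the big bang. The magnetic Weyl tensor of these spacetimes is zero.

The growing--mode members have their big bang at $t=0$ and $\beta_-=0$. We consider them on regions where $\bg/a^2$ has a nondegenerate limit. They include the LTB solutions with a simultaneous big bang, and their plane--symmetric and hyperbolic counterparts.

\begin{proposition}
\label{p:exact}
Suppose that at every point $\CK$ has eigenvalues $(k+\beta,k,k)$ with $k\le k_*$. Then $B=b[\CK]$, $\chi=0$ and $S=\alpha[\CK]$. As long as $S$ is positive definite, the model is an exact dust solution with density $3m/(4\pi a^3\fJ)$. On every domain,
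\begin{equation}
a_\cD^3=a^3\av{(\alpha^3)^\sharp}\;,\qquad
\CQ_\cD=6\,\frac{\av{(\alpha\dot\alpha^2)^\sharp}}{\av{(\alpha^3)^\sharp}}-6\left(\frac{\av{(\alpha^2\dot\alpha)^\sharp}}{\av{(\alpha^3)^\sharp}}\right)^2\;.
\label{Qsz}
\end{equation}
Every growing--mode Szekeres solution arises in this way from its own seed.
\end{proposition}
{\em Proof.} Appendix~\ref{a:exact}.

\medskip
The condition $k\le k_*$ costs nothing. If a Szekeres solution is regular on a compact region up to time $T$, none of its shells has reached the crunch, and $k_*$ can be chosen above all their curvatures. No symmetry axis or local reference model has to be identified in advance, since the prescription (\ref{model}) uses only the seed.

\section{The limits of simpler models}
\label{sec:nogo}

Define the function
\begin{equation}
c(t):=\text{coefficient of $k^4$ in }\alpha\dot\alpha^2\;.
\end{equation}
On the EdS background, Eq.~(\ref{eds}) gives $\dot\alpha^2=\dot\xi^2k^2(1+\frac{12}7x+\frac{430}{147}x^2+\dots)$, and hence
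\begin{equation}
c=\tfrac{115}{147}\,\xi^2\dot\xi^2\;.
\label{c}
\end{equation}
For any $\Lambda$ this is the early--time behavior, so $c(t)>0$ for small $t$.

\subsection{Models built from three averaged invariants}

\begin{proposition}
\label{p:three}
No continuous function of $t,\av{\inI},\av{\inII},\av{\inIII}$ equals $\CQ_\cD$ on all domains of all growing--mode LTB solutions.
\end{proposition}
{\em Proof.} Appendix~\ref{a:three}.

\medskip
The functional (\ref{Q}) of any deformation $\one-\xi(t)\CK$ is such a function, whatever the choice of $\xi$. For these first--order deformations the doubt expressed in [BNW] is therefore justified.

\subsection{Pointwise models}

We call a model {\em pointwise} if it is given by two smooth, rotation--invariant functions $\fJ(t,\CK)$ and $\fY(t,\CK)$, through
\begin{equation}
a_\cD^3=a^3\av{\fJ}\;,\qquad \CQ_\cD=2\frac{\av{\fY}}{\av{\fJ}}-\frac23\left(\frac{\langle\dot\fJ\rangle}{\av{\fJ}}\right)^2\;.
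\label{pointwise}
\end{equation}
This covers every scheme in which each world line evolves separately and depends smoothly on its own value of $\CK$. The deformation $\alpha[\CK]$ without corrections is an example.

\begin{proposition}
\label{p:nogo}
Let a pointwise model be exact on all domains of all growing--mode LTB solutions. In the Newtonian limit (\ref{newt}), with $\phi$ proportional to $\varepsilon$, its global backreaction is
\begin{equation}
\CQ_\Sigma=-4\,c(t)\av{|C^{\rm TT}|^2}+O(\varepsilon^5)\;,
\label{spurious}
\end{equation}
where $C^{\rm TT}$ is the transverse tracefree part of the cofactor matrix of $\partial\partial\phi$. In particular, $\CQ_\Sigma$ does not vanish for all $\phi$.
\end{proposition}
{\em Proof.} Appendix~\ref{a:nogo}.

\medskip
The correct Newtonian value is zero, so (\ref{spurious}) is an error. It is the same for all models in the class. Its source $C^{\rm TT}$ is also the source of $\chi$ at second order, see Eq.~(\ref{LN}).

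For isotropic Gaussian data in a large box, Appendix~\ref{a:nogo} gives the expectation value $\frac2{15}(\sigma/\xi)^4$ for $|C^{\rm TT}|^2$. Here $\sigma^2$ is the variance of the linear density contrast $\xi\,\inI$. On the EdS background, the leading spurious term therefore has the expectation value
\begin{equation}
\CQ_\Sigma=-\frac{184}{441}H^2\sigma^4\;,\qquad
\Omega_\CQ:=-\frac{\CQ_\Sigma}{6H^2}=\frac{92}{1323}\,\sigma^4\approx0.07\,\sigma^4\;.
\label{number}
\end{equation}
It does not decrease as the structures become small compared with the horizon.

\section{Results, Conclusions and Outlook}
\label{sec:end}

\subsection{Results}

The model (\ref{model}) answers the question of [BNW] for growing modes. It is defined for arbitrary scalar data, and it contains the plane, LTB and Szekeres solutions with arbitrary curvature. It keeps the Newtonian surface--term property of the RZA. It raises the order of the backreaction from two to three on every domain, and to four on the periodic box. The GRZA shares these exact subcases, but to our knowledge neither the higher accuracy nor the Newtonian property has been established for it.

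\subsection{Conclusions}

Agreement with the exact solutions is not sufficient evidence that a model describes global backreaction correctly. For a pointwise model, this agreement forces the error (\ref{spurious}).

Proposition~\ref{p:nogo} applies to the GRZA whenever its local evolution is chosen as a smooth function of $\CK$ that reproduces the LTB solutions. It does not apply literally to the simulation of Ref.~\cite{simsilun}, whose simplified initial data depend on the density alone. Equation (\ref{number}) shows, however, that a scheme without communication between world lines can produce an effect of several percent that is absent from the exact Newtonian dynamics.

Our results have the following limits. Decaying modes are not included, whereas the GRZA contains those of the Szekeres family and [BNW] treat a decaying plane solution. The model describes single--stream dust and loses its meaning at shell crossing. For generic data, the deformation depends on $\ell$ and on the cutoff beyond the orders that we have shown to be correct. We have no error bound for generic data at density contrasts of order one, and we have not evaluated the model numerically.

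\subsection{Outlook}

The regional estimates of [BNW] can be repeated with (\ref{model}), and their leading correction is given by (\ref{third}). Equation (\ref{Qtilde}) gives access to the leading global backreaction of a Gaussian spectrum. Including decaying modes would require a second initial tensor describing the variation of the bang time.

\appendix

\section{Demonstration of Propositions 1 to 6}

\subsection{Curl--free deformations}

The momentum constraint is ${\cal M}_j=0$. The spatial Einstein equations for dust are $\CE=0$, where
\begin{equation}
\CE^i_{\;j}:=\left(\dot\Theta+\tfrac12\Theta^2+\tfrac12\Theta^k_{\;l}\Theta^l_{\;k}-\Lambda\right)\delta^i_{\;j}-\dot\Theta^i_{\;j}-\Theta\,\Theta^i_{\;j}-{\cal G}^i_{\;j}
\label{E}
\end{equation}
and ${\cal G}$ is the Einstein tensor of $\bg$. The Hamilton constraint defines the density.

Suppose that $\eta=aS$ is diagonal in a time--independent frame, with eigenvalues $\eta_i$. The off--diagonal part of $\CE$ is then that of $-{\cal G}$. For $\{i,j,l\}=\{1,2,3\}$ the diagonal entries are
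\begin{equation}
\CE_i=\frac{\ddot\eta_j}{\eta_j}+\frac{\ddot\eta_l}{\eta_l}+\frac{\dot\eta_j\dot\eta_l}{\eta_j\eta_l}+\kappa_{jl}-\Lambda\;,
\label{Ediag}
\end{equation}
where $\kappa_{jl}$ are the sectional curvatures of $\bg$.

\medskip\noindent
{\bf Lemma.} {\em Let $S(t)$ be positive definite and curl--free. At each point let it be diagonal in a time--independent eigenframe of $\CK$. Then ${\cal M}_j=0$, and}
\begin{equation}
a^2(S\times S)\,\CE=2\,S\times\sD S+S'\times S'+\one\times\CK\;.
\label{lemma}
\end{equation}

{\em Proof.} Let ${\bf e}^a$ be an orthonormal coframe of $\bG$, with connection forms $\boldsymbol\omega^a_{\;b}$. The forms $\boldsymbol\theta^a=aS^a_{\;b}{\bf e}^b$ are orthonormal for $\bg$. The condition $\curl S=0$ says that
\[
\rmd\boldsymbol\theta^a+\boldsymbol\omega^a_{\;b}\wedge\boldsymbol\theta^b=0\;.
\]
So $\boldsymbol\omega^a_{\;b}$ are also the connection forms of $\bg$, and the curvature two--forms of the two metrics coincide. It follows that ${\cal G}$ is diagonal and that $\kappa_{jl}=(k_j+k_l)/(2\eta_j\eta_l)$. Insert this into (\ref{Ediag}), multiply by $\eta_j\eta_l$, and use $2a\ddot a+\dot a^2=\Lambda a^2$. The result is (\ref{lemma}).

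Next, $\dot{\boldsymbol\theta}^a=\Theta^a_{\;b}\boldsymbol\theta^b$. The time derivative of the displayed equation therefore says that $\Theta^a_{\;b}$ is curl--free with respect to $\bg$. Contraction gives ${\cal M}_j=0$. \hfill$\square$

\subsection{Proposition \ref{p:newton}}
\label{a:newton}

{\em The spectrum of $L$.} In the scaling (\ref{newt}) we have $\curl=\lambda^{-1/2}\curl_\lambda$ and $L=\lambda^{-1}L_\lambda$. The operators $\curl_\lambda$ and $L_\lambda$ belong to the metric $e^{\lambda\phi}\boldsymbol\delta$ and depend smoothly on $\lambda$. Inner products below refer to this metric.

On tracefree tensors, the kernel of $L_0$ consists of the constants and has dimension five. By standard perturbation theory for elliptic operators \cite{kato}, $L_\lambda$ has five {\em low} modes, and its other eigenvalues stay above some $c_0>0$. The low modes are constants up to $O(\lambda)$, so every normalized low mode $e$ has $\curl_\lambda e=O(\lambda)$. The Sobolev norms are equivalent, uniformly in $\lambda$, to the norms defined by powers of $1+L_\lambda$. All estimates below hold in every Sobolev norm.

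\medskip
{\em The flat projection.} Let $Y=Y_0+O(\lambda)$ be a family of symmetric tensors, and let $\bar Y_0$ be the mean of $Y_0$. Put
\[
u:=\bar Y_0+\partial\partial\Delta^{-1}\tr(Y_0-\bar Y_0)-Y_0\;.
\]
The tensor $u$ is tracefree and has zero mean. The sum $Y_0+u$ is a constant plus a Hessian. Hence $r:=Y+u$ satisfies $\curl_\lambda r=O(\lambda)$, and for every low mode $e$,
\begin{equation}
Lr=O(1)\;,\qquad (Lr,e)=\lambda^{-1}(\curl_\lambda r,\curl_\lambda e)=O(\lambda)\;,\qquad (u,e)=O(\lambda)\;.
\label{est}
\end{equation}

{\em The elliptic step.} Take $Y=b[\CK]$. The difference $w:=B-Y-u$ solves
\[
(L+\ell^{-2})\,w=-Lr-\ell^{-2}u\;.
\]
On the low modes, the right side is $O(\lambda)$ and the inverse operator is bounded by $\ell^2$. On the other modes, the right side is $O(1)$ and the inverse operator is bounded by $\lambda/c_0$. Thus $w=O(\lambda)$, and
\[
B=B_0+O(\lambda)\;,\qquad B_0=\text{constant}+\text{Hessian}\;.
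\]
The operators do not depend on time, so the same estimate holds for all derivatives with respect to $\tau^2$.

\medskip
{\em The wave step.} We have $b=-\xi+O(\tau^4)$ and $L\one=0$. Therefore $F=\one-\xi\CK+Y$, where now $Y$ is $\tau^4$ times a smooth function of $\tau^2$, and $Y=Y_0+O(\lambda)$. Since $L\CK=0$, we have $LF=LY$. Define $u$ and $r$ for this $Y$. Then $w:=\chi-u$ has zero initial data and solves
\[
\sD w+Lw=s\;,\qquad s:=-Lr-\sD u\;.
\]
The operator $\sD$ maps smooth functions of $\tau^2$ to smooth functions of $\tau^2$, and $s=O(\tau^2)$. By (\ref{est}), $s$ and $\sD s$ are $O(1)$, and the low components of $s$ are $O(\lambda)$.

Consider one mode, on which $L=\omega^2$. Because $a'/a\ge0$, the energy estimate gives
\begin{equation}
\left(w'^2+\omega^2w^2\right)^{1/2}\le\int_0^\tau|s|\,\rmd\tau\;.
\label{energy}
\end{equation}
On the low modes this shows that $w'$, and hence $w$, is $O(\lambda)$. On the other modes write $w=s/\omega^2+\tilde w$. The remainder $\tilde w$ has zero initial data and source $-\sD s/\omega^2$. Apply (\ref{energy}) to it and use $\omega^{-2}\le\lambda/c_0$. Summing over modes gives $w,w'=O(\lambda)$.

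It follows that $S=\bar F_0+\partial\partial\psi+O(\lambda)$ for a periodic $\psi$, where $\bar F_0$ is the mean of the limit of $F$.

\medskip
{\em The mean.} Since $B_0$ is curl--free,
\[
(\partial\partial\phi\times B_0)_{ij}=\tfrac12\,\partial_a\!\left(\epsilon_{iab}\epsilon_{jcd}\,\partial_c\phi\,(B_0)_{bd}\right)
\]
has zero mean. So does the limit of $\sT B$, and $\bar F_0=\one$.

For $S=\one+\partial\partial\psi$, the same identity shows that $(\dot S\times\dot S)\!:\!S$ and $\det S-1$ are divergences of periodic fields. This proves the remaining statements. \hfill$\square$

\subsection{Proposition \ref{p:third}}
\label{a:third}

{\em The model to second order.} From (\ref{calc}), $b[\CK]=-\xi\one+\xi_2\CK+O(\varepsilon^2)$. The operator $L$ annihilates the two displayed terms, so $B$ has the same expansion. Hence
\begin{equation}
S=\one-\xi\CK+Z+O(\varepsilon^3)\;,\qquad Z:=\xi_2N+\chi=O(\varepsilon^2)\;.
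\label{S2}
\end{equation}
The tensor $\CK$ is kept unexpanded here.

At leading order $C$ is the cofactor matrix of a Hessian. It is therefore divergence--free and has zero mean. For a Fourier mode with unit direction $n$, this gives $C=C^{\rm TT}+\frac12(\one-nn)\tr C$. Since $\tr C=\inII$, we obtain
\begin{equation}
N=\partial\partial\Delta^{-1}\inII-2C^{\rm TT}\;,\qquad LN=2\Delta C^{\rm TT}\;.
\label{LN}
\end{equation}
By (\ref{step3}), the leading part of $\chi$ is then transverse and tracefree.

\medskip
{\em Einstein's equations.} For a perturbation $Z$ of $S$ on the flat background, the linearization of (\ref{E}) is
\begin{equation}
a^2\,\delta\CE=2\,\one\times\sD Z-\inc Z\;,\qquad (\inc Z)_{ij}:=\epsilon_{iab}\epsilon_{jcd}\,\partial_a\partial_cZ_{bd}\;.
\label{lin}
\end{equation}
Both $\inc$ and $L$ vanish on Hessians and equal $-\Delta$ on transverse tracefree tensors. They therefore agree on $Z$.

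The Lemma applies to $\one-\xi\CK$. Together with (\ref{xi}) it gives, for that deformation,
\[
a^2\CE=(1-2\sD\xi)\,\one\times\CK+(2\xi\,\sD\xi+\xi'^2)\,C+O(\varepsilon^3)=-2(\sD\xi_2)\,C+O(\varepsilon^3)\;.
\]
Add (\ref{lin}), and use $\one\times N=C$ and $2\,\one\times\chi=-\chi$. For the model this yields
\[
a^2\CE=-\sD\chi-L(\xi_2N+\chi)+O(\varepsilon^3)=O(\varepsilon^3)\;,
\]
where the last step is (\ref{step3}).

\medskip
{\em Uniqueness.} Suppose that the exact deformation first differs from the model at order one or two. The difference $W$ at that order solves $2\,\one\times\sD W=\inc W$ and tends to zero with $\tau$. The map $X\mapsto\one\times X$ is invertible, so each Fourier mode obeys $(a^2W')'=a^2{\mathsf M}W$ with a constant linear map ${\mathsf M}$.

Integrate once from $\tau=0$. The integration constant must vanish, because $\int_0\rmd\tau/a^2$ diverges. A second integration gives a homogeneous Volterra equation with a bounded kernel, so $W=0$. The two metrics thus agree through second order.

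\medskip
{\em The backreaction.} Both terms of (\ref{Q}) are quadratic in $\dot S=O(\varepsilon)$. An error $O(\varepsilon^3)$ in $S$ therefore changes them by $O(\varepsilon^4)$. By (\ref{S2}), the antisymmetric part of $\dot SS^{-1}$ is $O(\varepsilon^3)$. For the exact solution, (\ref{Q}) and (\ref{Qdef}) consequently differ by $O(\varepsilon^6)$. This proves third--order accuracy.

Finally, $\tr N=\inII$, $\tr(\CK\times N)=3\,\inIII$ and $\tr(\CK\times\dot\chi)=-\frac12\CK\!:\!\dot\chi$. At third order, $Z$ adds to the first term of (\ref{Q}) the amount
\[
-4\dot\xi\langle\tr(\CK\times\dot Z)\rangle=-12\dot\xi\dot\xi_2\av{\inIII}+2\dot\xi\av{\CK\!:\!\dot\chi}\;.
\]
To the second term it adds $\frac43\dot\xi\dot\xi_2\av{\inI}\av{\inII}$. The sum gives (\ref{third}). \hfill$\square$

\subsection{Proposition \ref{p:fourth}}
\label{a:fourth}

Let $W=O(\varepsilon^3)$ be the exact deformation minus that of the model. On the whole torus $\langle\dot\fJ\rangle=O(\varepsilon^2)$, so $W$ changes the second term of (\ref{Q}) only by $O(\varepsilon^5)$. In the first term we use $\dot S=2\dot\xi\,\partial\partial\zeta+O(\varepsilon^2)$ and integrate by parts:
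\[
\CQ_\Sigma^{\rm exact}-\CQ_\Sigma[S]=4\langle\tr(\dot S\times\dot W)\rangle+O(\varepsilon^5)
=4\dot\xi\av{\zeta_{|j}\left(\dot W_{ij|i}-\tr\dot W_{|j}\right)}+O(\varepsilon^5)\;.
\]
The exact solution satisfies the momentum constraint. Hence $\dot W_{ij|i}-\tr\dot W_{|j}=-{\cal M}_j+O(\varepsilon^4)$. Since $a^2g^{ij}=\delta^{ij}+O(\varepsilon)$, the first claim follows.

In the limit (\ref{newt}) we have $\zeta=\lambda\phi/2$ up to a constant. The added term is $-2a^2\dot\xi\,\langle\hat g^{ij}\phi_{|i}{\cal M}_j\rangle_\Sigma$, where $\hat\bg=\bg/\lambda$. By Proposition~\ref{p:newton}, up to $O(\lambda)$ the metric $\hat\bg$ is the flat metric pulled back by ${\bf f}=a({\bf X}+\nabla\psi)$. Its expansion tensor is the symmetrized Eulerian gradient of ${\bf v}=\dot{\bf f}$. Therefore
\[
{\cal M}=\tfrac12(\Delta{\bf v}-\nabla\,{\rm div}\,{\bf v})+O(\lambda)\;.
\]
The leading term is periodic and divergence--free, so its integral against a gradient vanishes. This proves the second claim. The third holds because ${\cal M}_j=0$ for an exact solution. \hfill$\square$

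\subsection{Proposition \ref{p:exact}}
\label{a:exact}

{\em The tensors $f[\CK]$ are curl--free.} Where $\beta\ne0$, write $\CK=k\one+\beta\,n\otimes n$. Let $U,V$ be orthonormal vector fields orthogonal to $n$. Equation (\ref{cotton}) gives $(\nabla_U\CK)V=(\nabla_V\CK)U$. Its component along $V$ is $U(k)=0$, so $\rmd k\wedge n=0$.

By (\ref{deg}), $f[\CK]=f\one+(\partial_kf)(\CK-k\one)$. Using (\ref{cotton}) again,
\[
(\curl f[\CK])_{ij}=(\partial_k^2f)\,\beta\,\epsilon_{ikl}\,(\nabla_kk)\,n_ln_j=0\;.
\]
In the interior of the set $\beta=0$, Eq.~(\ref{cotton}) makes $k$ locally constant, and the curl vanishes again. These two open sets are together dense, and $f[\CK]$ is smooth. So $\curl f[\CK]=0$ everywhere.

\medskip
{\em Exactness.} It follows that $B=b[\CK]$. By (\ref{deg}) the cutoff plays no role, and (\ref{prod}) gives $F=\alpha[\CK]$. Thus $LF=0$ and $\chi=0$.

The Lemma now applies to $S=\alpha[\CK]$. By (\ref{prod}) and (\ref{alpha}), the right side of (\ref{lemma}) is
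\[
\one\times(2\alpha\,\sD\alpha+\alpha'^2+k)[\CK]=0\;.
\]
With $\eta=A[\CK]$, the Hamilton constraint and (\ref{fried}) give the density $\varrho$:
\[
8\pi\varrho\det\eta=(\dot\eta\times\dot\eta+\one\times\CK)\!:\!\eta-\Lambda\det\eta=(3A\dot A^2+3kA-\Lambda A^3)^\sharp=6m\;.
\]
All of Einstein's equations therefore hold. Equation (\ref{Qsz}) follows from (\ref{Q}) and (\ref{prod}).

\medskip
{\em The Szekeres solutions.} For a growing--mode member of (\ref{gw}) we have
\[
{\cal S}=(\mu/m)^{1/3}A(t,k)\;,\qquad k=k_0(m/\mu)^{2/3}\;.
\]
Differentiating $\ddot A=-m/A^2+\Lambda A/3$ with respect to $k$ shows that $\partial_kA/A$ solves the equation for $f_\pm$. It vanishes at $t=0$, so it is proportional to $f_+$. Relative to the seed, the solution therefore has
\[
\eta={\rm diag}(A+\beta\,\partial_kA,\;A,\;A)
\]
with some time--independent function $\beta$.

Insert this into $\CE=0$, using (\ref{Ediag}). The tensor ${\cal G}$ must be diagonal, with
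\[
\kappa_{23}=\frac{k}{A^2}\;,\qquad \kappa_{12}=\kappa_{13}=\frac{k+\beta/2}{A\,(A+\beta\,\partial_kA)}\;.
\]
Multiplying by $a^2$ and letting $t\to0$ gives $\CK={\rm diag}(k+\beta,k,k)$. Hence $S=\alpha[\CK]$.

It remains to check that the seed is conformally flat. The momentum constraint and the vanishing of the magnetic Weyl tensor make $\Theta^i_{\;j}$ curl--free with respect to $\bg$. The same holds for $(\Theta^i_{\;j}-H\delta^i_{\;j})/\dot\xi$. This tensor tends smoothly to $-\CK$ as $t\to0$, while $\bg/a^2\to\bG$. Equation (\ref{cotton}) follows. \hfill$\square$

\subsection{Proposition \ref{p:three}}
\label{a:three}

The LTB seed is $\rmd r^2/(1-k(r)r^2)+r^2\rmd\Omega^2$, and it has $\beta=r\,\rmd k/\rmd r$. Choose $k(r)=\varepsilon h(r)$, where $h$ is smooth and takes the constant values $0,\pm1,\pm2$ on five shells.

Form a domain from pieces of these shells, with seed--volume fractions $w_j$ and curvatures $k_j$. Put $m_n=\sum_jw_jk_j^n$. Then $\av{\inI}=3m_1$, $\av{\inII}=3m_2$ and $\av{\inIII}=m_3$.

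Compare the weights $(\frac12,\frac12)$ on $h=\pm1$ with the weights $(\frac18,\frac34,\frac18)$ on $h=-2,0,2$. The two domains have the same $m_1,m_2,m_3$, while $m_4$ differs by $3\varepsilon^4$. Through fourth order, $m_4$ enters (\ref{Qsz}) only in the term $6c(t)m_4$. The backreactions therefore differ by $18c(t)\varepsilon^4+O(\varepsilon^5)$, which is nonzero for small $t$ and $\varepsilon$.

The pieces can be joined by arbitrarily thin tubes. By continuity, the conclusion also holds for connected domains. \hfill$\square$

\subsection{Proposition \ref{p:nogo}}
\label{a:nogo}

{\em The Taylor coefficients.} Every pair $(k,\beta)$ near zero occurs at some point of some LTB seed. Shrink the domain to that point, and compare (\ref{pointwise}) with (\ref{Qsz}). This gives
\[
\fJ=(\alpha^3)^\sharp\;,\qquad \fY=3(\alpha\dot\alpha^2)^\sharp\qquad\text{for }\CK={\rm diag}(k+\beta,k,k)\;.
\]
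The Taylor coefficients of $\fJ$ and $\fY$ are symmetric polynomials in $k_1,k_2,k_3$. A symmetric polynomial that vanishes whenever two variables coincide is divisible by $\prod_{i<j}(k_i-k_j)^2$, which has degree six. The Taylor coefficients of degree at most five are therefore uniquely determined.

The polynomials
\[
\mu_0=1\;,\quad \mu_1=\tfrac13\inI\;,\quad \mu_2=\tfrac13\inII\;,\quad \mu_3=\inIII\;,\quad \mu_4=\tfrac13\left(4\,\inI\cdot\inIII-\inII^2\right)
\]
reduce to $(k^n)^\sharp$ on these matrices. To see this, substitute $\inI=3k+\beta$, $\inII=3k^2+2k\beta$ and $\inIII=k^3+k^2\beta$. Through degree four, $\fJ$ and $\fY$ are thus obtained from $\alpha^3$ and $3\alpha\dot\alpha^2$ by replacing $k^n$ with $\mu_n$.

\medskip
{\em The average.} In the Newtonian limit $\CK=-\partial\partial\phi$, and $\mu_1,\mu_2,\mu_3$ are divergences. Hence $\av{\fJ}=1+O(\varepsilon^4)$, $\langle\dot\fJ\rangle=O(\varepsilon^4)$, and
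\[
\CQ_\Sigma=6c(t)\av{\mu_4}+O(\varepsilon^5)\;.
\]
Pointwise we have $|C|^2=\inII^2-2\,\inI\cdot\inIII$. The Fourier decomposition that led to (\ref{LN}) gives $\av{|C|^2}=\av{|C^{\rm TT}|^2}+\frac12\av{\inII^2}$. Together these imply
\[
\av{\inII^2-4\,\inI\cdot\inIII}=2\av{|C^{\rm TT}|^2}\;,\qquad \av{\mu_4}=-\tfrac23\av{|C^{\rm TT}|^2}\;.
\]
This proves (\ref{spurious}). For $\phi=\varepsilon(\cos2\pi X^1+\cos2\pi X^2)$ we have $\inIII=0$ and $\av{\inII^2}>0$, so the leading term is nonzero. \hfill$\square$

\medskip
{\em Gaussian data.} For an isotropic Gaussian field, the trace $\inI$ and the tracefree part $\CK^\circ$ are independent. Let $\mathbb E[\inI^2]=s^2$, where $s=\sigma/\xi$. Then $q^2:=\frac32|\CK^\circ|^2$ is $s^2/5$ times a chi--squared variable with five degrees of freedom. So $\mathbb E[q^2]=s^2$ and $\mathbb E[q^4]=\frac75s^4$. From
\[
\inII=\tfrac13(\inI^2-q^2)\;,\qquad \inIII=\tfrac1{27}\inI^3-\tfrac19\inI\,q^2+\det\CK^\circ
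\]
we find $\mathbb E[\inII^2]=\frac4{15}s^4$ and $\mathbb E[\inI\cdot\inIII]=0$. Hence $\mathbb E\av{|C^{\rm TT}|^2}=\frac2{15}s^4$. With (\ref{c}) and $\dot\xi=H\xi$, this gives (\ref{number}).

\end{document}
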